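\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}

\title{\bf The clustered odd Hadwiger conjecture holds fractionally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerards and Seymour conjectured that every graph with no odd $K_t$-minor is
$(t-1)$-colorable. This is now known to be false. It remains open whether $t-1$
colors suffice when monochromatic components of bounded size are allowed. The best
known bound is $2t-2$, even for the fractional relaxation of this problem.

We settle the fractional problem. For every $t$ and every $\eps>0$ there is a
constant $c$ such that the following hold for every graph $G$ with no odd
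$K_t$-minor.
\begin{enumerate}
\item For any nonnegative vertex weights, one can delete at most an
$\eps$-fraction of the weight and color the rest with $t-1$ colors so that every
monochromatic component has at most $c$ vertices.
\item $G$ is fractionally $(t-1+\eps)$-colorable with monochromatic components of
at most $c$ vertices.
\end{enumerate}
The number $t-1$ is best possible in both statements. Thus the fractional
clustered chromatic number of the graphs with no odd $K_t$-minor is exactly
$t-1$, the value predicted by Gerards and Seymour.
\end{abstract}

\section{Introduction}

\subsection{Hadwiger's conjecture and clustered coloring}

Hadwiger \cite{Had} conjectured in 1943 that graphs with no $K_t$-minor are
$(t-1)$-colorable. A counterexample was found in 2026 \cite{OAI}. On the positive
side, Norin \cite{Nor} has shown that fewer than $3t$ colors suffice.

The number $t-1$ is correct for a weaker kind of coloring. A coloring, not
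necessarily proper, has \emph{clustering} $c$ if every monochromatic component
has at most $c$ vertices. It has \emph{defect} $c$ if every monochromatic
component has maximum degree at most $c$. Edwards, Kang, Kim, Oum and Seymour
\cite{EKKOS} proved that graphs with no $K_t$-minor are $(t-1)$-colorable with
bounded defect, and that $t-2$ colors are not enough. Dujmovi\'c, Esperet, Morin
and Wood \cite{DEMW} proved that $t-1$ colors also suffice for bounded clustering.

\subsection{The odd version}

A graph has an \emph{odd $K_t$-minor} if it contains $t$ disjoint trees whose
vertices can be labeled $0$ and $1$ so that the ends of each tree edge have
different labels, and any two of the trees are joined by an edge whose ends have
the same label. Bipartite graphs have no odd $K_3$-minor, so graphs with no odd
$K_t$-minor can be dense and can have arbitrarily large clique minors.

Gerards and Seymour (see \cite[Section 6.5]{JT}) conjectured that these graphs are
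nevertheless $(t-1)$-colorable. K\"uhn, Sauermann, Steiner and Wigderson
\cite{KSSW} showed that they may need $(3/2-o(1))t$ colors. The following
relaxation, which we call the clustered odd Hadwiger conjecture, survives.

\begin{conjecture}\label{conj}
For every $t\ge2$ there is $c$ such that every graph with no odd $K_t$-minor is
$(t-1)$-colorable with clustering $c$.
\end{conjecture}

Wood \cite[Conjecture F]{Wood} conjectures that even $c=2$ works. Kawarabayashi
\cite{Kaw08} obtained bounded clustering with $496t$ colors. This was lowered to
$10t-13$ by Kang and Oum \cite{KO}, to $8t-12$ by Liu and Wood \cite{LW}, and
finally to $2t-2$.

\begin{theorem}[Steiner \cite{Ste}]\label{steiner}
For $t\ge 3$, every graph with no odd $K_t$-minor is $(2t-2)$-colorable with
clustering $\lceil (t-2)/2\rceil$.
\end{theorem}

Wood \cite{Wood} recently reduced the clustering here to $2$, with the same number
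of colors.

A graph $G$ is \emph{fractionally $k$-colorable with clustering $c$} if one can
give nonnegative weights, of total at most $k$, to the sets $I\subseteq V(G)$ for
which every component of $G[I]$ has at most $c$ vertices, so that each vertex lies
in sets of total weight at least $1$. The \emph{fractional clustered chromatic
number} of a class is the infimum of the numbers $k$ for which a single $c$ works
for the whole class. The \emph{fractional defective chromatic number} is defined
in the same way, using sets that induce subgraphs of maximum degree at most $c$.
These parameters are known for all minor-closed classes, by work of Norin, Scott,
Seymour and Wood \cite{NSSW} and of Norin, Scott and Wood \cite{NSW}. For graphs
with no odd $K_t$-minor, we know of no earlier upper bound better than the one
given by Theorem~\ref{steiner}.

\subsection{Structure theorem}

For ordinary minors, the fractional theory rests on a theorem of Dvo\v r\'ak and
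Sereni \cite{DS}: after deleting a small fraction of the weight, a graph with no
$K_t$-minor has bounded treedepth. Complete bipartite graphs show that this fails
for odd minors. We use instead the decomposition of Demaine, Hajiaghayi and
Kawarabayashi \cite{DHK}, whose pieces either exclude a fixed minor or are nearly
bipartite.

The decomposition does not control the number of colors. A graph with no odd
$K_t$-minor may have a separator much larger than $t$ with many components
attached to all of it. The coloring of the separator then has to respect the
parities of the paths through these components. Most of our proof deals with this.

\subsection{Results}

A \emph{weight function} on $G$ is a map $w:V(G)\to\mathbb R_{\ge0}$. We write
$w(S)=\sum_{v\in S}w(v)$. Our main result is the following.

\begin{theorem}\label{main1}
For every $t\ge2$ and $\eps>0$ there is $c$ with the following property. For every
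graph $G$ with no odd $K_t$-minor and every weight function $w$ on $G$, there is a
set $D\subseteq V(G)$ with $w(D)\le\eps\,w(V(G))$ such that $G-D$ is
$(t-1)$-colorable with clustering $c$.
\end{theorem}

Conjecture~\ref{conj} asks for $D=\emptyset$, and we do not prove that.
Theorem~\ref{main1} does settle its fractional relaxation.

\begin{theorem}\label{main2}
For every $t\ge2$, the fractional clustered chromatic number and the fractional
defective chromatic number of the class of graphs with no odd $K_t$-minor are both
equal to $t-1$.
\end{theorem}

\begin{proof}
Let $0<\eps<1$. By Theorem~\ref{main1} and the minimax theorem, there is a random
set $D$, containing each vertex with probability at most $\eps$, such that $G-D$
always has a $(t-1)$-coloring with clustering $c$. For each outcome, of
probability $p$ say, give weight $p/(1-\eps)$ to each of its color classes. This
is a fractional coloring with clustering $c$ and total weight $(t-1)/(1-\eps)$.
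Bounded clustering implies bounded defect, so both numbers are at most $t-1$.

The lower bound is known \cite{NSSW,NSW}, and we include the argument. Put
$s=t-1$. Take the complete $k$-ary tree with $s$ levels, and join every vertex to
all its descendants. This graph has treewidth $s-1$, so it has no $K_t$-minor.
Suppose that $I$ induces a subgraph of maximum degree at most $c$. Let $N$ be the
number of vertices of $I$ on a uniformly random root-to-leaf path of the tree. For
any two levels, both vertices of the path on these levels are in $I$ with
probability at most $c/k$. Hence
$\mathbb E N\le 1+\mathbb E\binom N2\le1+s^2c/k$. The path has $s$ vertices, so
every fractional coloring with defect $c$ has total weight at least
$s/(1+s^2c/k)$. Now let $k\to\infty$.
\end{proof}

In particular, the number of colors in Theorem~\ref{main1} cannot be reduced. The
rest of the paper proves Theorem~\ref{main1}.

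\section{Overview of the proof}

The case $t=2$ is trivial, so fix $t\ge3$ and put $s=t-1$. The colors are
$1,\dots,s$.

We first delete a set of small weight so that the remaining graph can be taken
apart in a bounded number of rounds. A round removes from each component either a
bounded set of vertices, or a bipartite subgraph from which the rest of the
component hangs at single vertices. We call such a subgraph a core.

We then color from the top down. An uncolored component sees the colored part of
the graph through at most $s-1$ terminals of distinct colors. If there are exactly
$s-1$ terminals, then any two of them are joined by both an even and an odd
connection outside the component. There are two cases.

\medskip
\emph{Case 1. We have to color a bounded set.}
\medskip

We enlarge it to a bounded set $X$, and delete a few light paths and vertices.
After this, each connection through an uncolored component is matched by a private
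deleted path with the same ends and parity. We identify vertices of $X$ that have
an even connection, so that each component sees at most two vertices coming from
$X$. If these two lie on no common odd cycle, we can give them different colors
whenever this is needed. If they receive the same color, an odd cycle through the
edge between them lets us identify them. This is the step that saves the factor
$2$ in Theorem~\ref{steiner}. See Section~\ref{sec:bounded}.

\medskip
\emph{Case 2. We have to color a core.}
\medskip

This is easy if two colors are unused by the terminals. Otherwise we borrow the
color of a terminal that is adjacent to at most one side of the core. In
Section~\ref{sec:core} we cut the core into pieces, each of which has such a
terminal.

\section{Preliminaries}

A set $Q$ of vertices of a graph $G$ is \emph{connected} if $G[Q]$ is connected.
The \emph{components} of $Q$ are the vertex sets of the components of $G[Q]$. A
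path \emph{through} $Q$ has two distinct ends outside $Q$ and a nonempty interior
contained in $Q$.

\paragraph{Signed graphs}
A \emph{signed graph} is a loopless multigraph in which every edge has a parity in
$\mathbb Z_2$, and is accordingly called \emph{even} or \emph{odd}. The parity of
a path is the sum of the parities of its edges. An ordinary graph is regarded as a
signed graph with all edges odd. An edge $uv$ \emph{agrees} with a
$\mathbb Z_2$-labeling $\lambda$ if its parity is $\lambda(u)+\lambda(v)$.

An \emph{odd $K_t$-model} consists of $t$ disjoint trees and a labeling of their
vertices such that all tree edges agree, and any two of the trees are joined by an
edge that does not agree. A signed graph is \emph{safe} if it has no odd
$K_t$-model. So a graph is safe exactly when it has no odd $K_t$-minor.

The next operations are standard. Their use for adding edges to a separator and
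for identifying its vertices appears in \cite[Section 7]{Kaw15}.

\begin{fact}\label{ops}
The following operations preserve safety:
\begin{enumerate}[(i)]
\item deleting vertices or edges;
\item contracting an even edge, and discarding loops;
\item replacing a path by an edge with the same ends and parity, and deleting the
interior vertices of the path.
\end{enumerate}
\end{fact}

Indeed, a model after the operation lifts to a model before it. In (ii), give both
ends the label of the contracted vertex. In (iii), if the new edge is used, add
the interior of the path to a tree containing one of its ends.

A set of vertices is \emph{complete} if any two of them are joined by both an even
edge and an odd edge. A set $P$ is \emph{saturated} in a signed graph $\Gamma$ if,
for every path through $V(\Gamma)\setminus P$, there is an edge of $\Gamma$ with
the same ends and parity.

\paragraph{Odd cycles}
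The first fact below follows from Menger's theorem, by linking the ends of the
given edge to an odd cycle.

\begin{fact}\label{block}
In a $2$-connected graph that is not bipartite, every edge lies on an odd cycle.
\end{fact}

\begin{fact}\label{split}
Let $y$ be a vertex of a graph $J$. There is a set $I\subseteq V(J)\setminus\{y\}$
that contains no neighbor of $y$, and contains exactly one end of each edge of
$J-y$ that lies on no odd cycle of $J$.
\end{fact}

\begin{proof}
Take a maximal spanning forest containing all edges at $y$, and $2$-color it
properly. An edge with both ends in one color class closes an odd cycle. Let $I$
be the class of $y$, with $y$ removed.
\end{proof}

\paragraph{Cores}
Let $Q$ be a connected set in a graph $G$. A \emph{core} of $Q$ is a nonempty set
$B\subseteq Q$ such that $G[B]$ is bipartite and every component of
$Q\setminus B$ has exactly one neighbor in $B$. A core is connected. We denote its
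two \emph{sides} by $B_0$ and $B_1$; one of them may be empty. For $b\in B$, let
$Q_b$ consist of $b$ and all components of $Q\setminus B$ adjacent to $b$. The
sets $Q_b$ partition $Q$, and every edge between two of them is an edge of $G[B]$.

Cores arise when one parity is missing, as in the work of Geelen, Gerards, Reed,
Seymour and Vetta \cite{GGRSV}.

\begin{lemma}\label{parity}
Let $C$ be a connected set in a graph, and let $a,a'$ be distinct vertices outside
$C$, each with a neighbor in $C$. Suppose that all $a$--$a'$ paths through $C$
have the same parity $p$. Then $C$ has a core $B$ such that all neighbors of $a$
in $C$ lie in $B_0$, and all neighbors of $a'$ in $C$ lie in $B_p$.
\end{lemma}

\begin{proof}
Let $J$ consist of the subgraph induced by $C$, the vertices $a,a'$ with their
edges to $C$, and a new $a$--$a'$ path $L$ of parity $p$ and length $1$ or $2$.
Let $K$ be the block of $J$ containing $L$. Every cycle using an edge of $L$ is
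even, so $K$ is bipartite by Fact~\ref{block}. Since $C$ is connected, every
neighbor of $a$ or $a'$ in $C$ lies on such a cycle, and hence in $K$. Put
$B=V(K)\cap C$. Each component of $C\setminus B$ is a component of $J-V(K)$. It
therefore has exactly one neighbor in $K$, and this neighbor is in $B$. The
statement about the sides follows from the bipartition of $K$.
\end{proof}

\section{Structure of graphs with no odd $K_t$-minor}\label{sec:struct}

Let $(T,(V_x)_{x\in V(T)})$ be a tree-decomposition of $G$. Its \emph{adhesion
sets} are the sets $V_x\cap V_{x'}$ with $xx'\in E(T)$. The \emph{torso} at $x$ is
obtained from $G[V_x]$ by making the adhesion sets at $x$ into cliques. We need
only the following weak form of the structure theorem.

\begin{theorem}[{Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}; see also
\cite[Theorem 5.1]{Kaw15}}]\label{dhk}
There is an integer $h=h(t)\ge1$ such that every graph $G$ with no odd $K_t$-minor
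has a rooted tree-decomposition, with adhesion sets of size at most $h$, in which
every node $x$ is of one of the following types:
\begin{enumerate}
\item the torso at $x$ has no $K_h$-minor;
\item there is $A_x\subseteq V_x$ with $|A_x|\le h$ such that
$G[V_x\setminus A_x]$ is bipartite, and $|(V_x\cap V_{x'})\setminus A_x|\le1$ for
every child $x'$ of $x$.
\end{enumerate}
\end{theorem}

We fix this $h$. The empty graph has \emph{treedepth} $0$. A graph has treedepth
at most $j$ if each component has a vertex whose deletion leaves it with treedepth
at most $j-1$. The next theorem, which builds on work of DeVos et al.\
\cite{DDOSRSV}, says that proper minor-closed classes are fractionally
treedepth-fragile.

\begin{theorem}[Dvo\v r\'ak and Sereni \cite{DS}]\label{fragile}
For all $r$ and $\eps>0$ there is $j$ such that every weighted graph with no
$K_r$-minor has a vertex set of at most $\eps$ times the total weight whose
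deletion leaves a graph of treedepth at most $j$.
\end{theorem}

We combine these theorems using the following notion. The empty set has
\emph{height} $0$. For $d\ge1$, a set $Q\subseteq V(G)$ has height at most $d$ if
every component $C$ of $Q$ satisfies one of the following:
\begin{enumerate}
\item[(H1)] there is $A\subseteq C$ with $|A|\le2h$ such that $C\setminus A$ has
height at most $d-1$;
\item[(H2)] there is a core $B$ of $C$ such that $C\setminus B$ has height at most
$d-1$.
\end{enumerate}
If a connected set $C'\subseteq C$ meets a core $B$ of $C$, then $B\cap C'$ is a
core of $C'$. By induction on $d$, it follows that every subset of a set of height
at most $d$ has height at most $d$.

\begin{lemma}\label{height}
For every $\eps>0$ there is $d\ge1$ with the following property. For every graph
$G$ with no odd $K_t$-minor and every weight function $w$, there is
$D\subseteq V(G)$ with $w(D)\le\eps\,w(V(G))$ such that $V(G)\setminus D$ has
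height at most $d$.
\end{lemma}

\begin{proof}
Take the decomposition in Theorem~\ref{dhk}. For each node $x$ of type 2, add to
$A_x$ the adhesion set between $x$ and its parent, if there is one. Now
$|A_x|\le2h$. Put $W_x=V_x\setminus A_x$. For each $v\in W_x$, the node $x$ is the
highest node whose bag contains $v$, so the sets $W_x$ are disjoint. For each
child of $x$, the bags in its subtree together contain at most one vertex of
$W_x$. In particular:
\begin{equation}\label{hang}
\text{every component of $G-V_x$ has at most one neighbor in $W_x$.}
\end{equation}

Form $G^*$ by identifying each nonempty $W_x$ to one vertex, of weight $w(W_x)$.
The images of the bags form a tree-decomposition of $G^*$, and its adhesion sets
are the images of the original ones. No two vertices of a bag of type 1 are
identified, so the torsos of type 1 are unchanged. Bags of type 2 now have at most
$2h+1$ vertices. Every clique minor of a graph is a minor of some torso, so $G^*$
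has no $K_{2h+2}$-minor. Apply Theorem~\ref{fragile} to $G^*$, and let $D$ be the
preimage of the deleted set.

It remains to show that if $G^*[U]$ has treedepth at most $j$, then the preimage
of $U$ has height at most $2j$. We use induction on $j$. Let $C$ be a component of
the preimage. Its image lies in one component of $G^*[U]$. Choose a vertex $u$
whose deletion leaves this component with treedepth at most $j-1$. If the preimage
of $u$ is one vertex, then (H1) applies. Otherwise the preimage is some $W_x$, and
$C\setminus W_x$ has height at most $2j-2$. By \eqref{hang}, each component of
$C\setminus A_x$ either avoids $W_x$ or meets it in a core. So $C\setminus A_x$
has height at most $2j-1$, and again (H1) applies.
\end{proof}

\section{Light paths and light connected sets}

We need two lemmas of the same form: either there is a connection of small weight,
or boundedly many vertices destroy all connections. The first uses the following
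half-integral Erd\H os--P\'osa theorem.

\begin{theorem}[Chekan et al.\ \cite{CGHPSSW}]\label{half}
There is a function $f$ such that, for every graph $J$, all $S,T\subseteq V(J)$
and every $n$, either there are $n$ odd $S$--$T$ paths with every vertex in at
most two of them, or some set of at most $f(n)$ vertices meets all odd $S$--$T$
paths.
\end{theorem}

\begin{lemma}\label{lightpath}
Let $J$ be a graph with weight function $w$, let $S,T\subseteq V(J)$, let
$p\in\mathbb Z_2$, and let $\theta>0$. Consider the paths of parity $p$ with one
end in $S$ and the other in $T$, including one-vertex paths. Either one of them
has weight at most $\theta\,w(V(J))$, or some set of at most
$f(\lceil2/\theta\rceil)$ vertices meets all of them.
\end{lemma}

\begin{proof}
Attach a new pendant edge to each vertex of $S$, and a new pendant path of parity
$p$ and length $1$ or $2$ to each vertex of $T$. Let $S'$ and $T'$ be the two sets
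of new leaves. Our paths correspond to the odd $S'$--$T'$ paths. Apply
Theorem~\ref{half} with $n=\lceil2/\theta\rceil$. In the first outcome, the $n$
paths have total weight at most $2w(V(J))$ inside $J$, so one of them is light
enough. In the second, replace each new vertex of the hitting set by the vertex of
$J$ to which its pendant path is attached.
\end{proof}

The second lemma is proved by the standard method of cutting at a random distance.

\begin{lemma}\label{lighttree}
Let $J$ be a graph with weight function $w$, let $S_1,\dots,S_m\subseteq V(J)$
with $m\ge1$, and let $\theta>0$. Consider the connected sets that meet every
$S_i$. Either one of them has weight at most $\theta\,w(V(J))$, or some set of at
most $m^2/\theta$ vertices meets all of them.
\end{lemma}

\begin{proof}
If these sets have a fractional packing of value at least $1/\theta$, the first
outcome holds by averaging. Otherwise, by linear programming duality, there is
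$\ell:V(J)\to\mathbb R_{\ge0}$ with $\ell(V(J))\le1/\theta$ such that
$\ell(R)\ge1$ for every connected set $R$ meeting every $S_i$.

Let $d_i(v)$ be the minimum of $\ell(V(L))$ over all paths $L$ from $S_i$ to $v$,
or $\infty$ if there is no such path. Put
\[
 M_i(r)=\{v: d_i(v)-\ell(v)\le r<d_i(v)\}.
\]
For $r$ uniform in $[0,1/m)$, a vertex $v$ lies in $M_i(r)$ with probability at
most $m\ell(v)$. So we can choose $r_i\in[0,1/m)$ with $|M_i(r_i)|\le m/\theta$.

A vertex $v\notin M_i(r_i)$ satisfies $d_i(v)\le r_i$ if $v\in S_i$, or if $v$ has
a neighbor $u$ with $d_i(u)\le r_i$. Suppose that a connected set $R$ meets every
$S_i$ and avoids every $M_i(r_i)$. Then any $v\in R$ has $d_i(v)<1/m$ for all $i$.
The union of the $m$ corresponding paths is connected, meets every $S_i$, and has
$\ell$-value less than $1$, a contradiction. So $\bigcup_iM_i(r_i)$ is the
required set.
\end{proof}

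\section{Precoloring extensions}\label{sec:inst}

From now on, $G$ is a graph with weight function $w$, and $0<\delta\le1$. Put
\[
 k=\max\{2h+1,\ \lceil 2^{s+1}s^2/\delta\rceil\}.
\]
The clustering bound $c$ is defined in Lemma~\ref{closure}. It depends only on $t$
and $\delta$.

An \emph{instance on} a set $Q\subseteq V(G)$ is a pair $(\Gamma,Y)$ such that
\begin{itemize}
\item $\Gamma$ is a safe signed graph and $Y\subseteq V(\Gamma)$;
\item $\Gamma-Y=G[Q]$, and every edge with an end in $Q$ is odd;
\item every vertex $y\in Y$ has a color $\phi(y)\in\{1,\dots,s\}$.
\end{itemize}
The vertices of $Y$ are the \emph{terminals}. A color is \emph{free} if no terminal
has it. A \emph{solution} consists of a set $D\subseteq Q$ of \emph{deleted}
vertices and an $s$-coloring of $G[Q\setminus D]$ with clustering $c$ in which no
vertex has the color of an adjacent terminal. Its \emph{cost} is $w(D)$.

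An instance whose terminals have distinct colors is \emph{loose} if $|Y|\le s-2$.
It is \emph{tight} if $|Y|=s-1$ and $Y$ is complete. We call $Q$
\emph{$\gamma$-good} if
\begin{enumerate}
\item every loose or tight instance on $Q$ has a solution of cost at most
$\gamma\,w(Q)$, and
\item for every loose instance on $Q$ and every $r\in Q$, there is such a solution
in which $r$ is deleted or has a free color.
\end{enumerate}

The second condition allows us to combine solutions along a core.

\begin{lemma}\label{glue}
Let $(\Gamma,Y)$ be an instance on a connected set $Q$, and let $B$ be a core of
$Q$. Let $Z\subseteq Y$, and let $\beta_0,\beta_1$ be distinct colors outside
$\phi(Z)$. Assume the following.
\begin{enumerate}[(i)]
\item For each $y\in Y\setminus Z$, all neighbors of $y$ in $Q$ lie in $B$, and
none of them lies in $B_i$ if $\phi(y)=\beta_i$.
\item For each $b\in B$, the instance $(\Gamma[Z\cup Q_b],Z)$ has a solution of
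cost at most $\gamma\,w(Q_b)$ in which $b$ is deleted or has a color outside
$\phi(Z)$.
\end{enumerate}
Then $(\Gamma,Y)$ has a solution of cost at most $\gamma\,w(Q)$. Every vertex with
a color outside $\phi(Z)$ in one of the solutions in (ii) has a color outside
$\phi(Z)$ in this solution.
\end{lemma}

\begin{proof}
For $b\in B_i$, permute the colors outside $\phi(Z)$ in the solution on $Q_b$ so
that $b$ gets color $\beta_i$, unless $b$ is deleted. Take the union of these
solutions. No edge of $G[B]$ is monochromatic, so each monochromatic component
lies in one set $Q_b$. The terminals in $Z$ are respected by (ii), and the other
terminals by (i).
\end{proof}

\section{Dealing with a bounded set}\label{sec:bounded}

We first enlarge the given set until it can be saturated cheaply.

\begin{lemma}\label{closure}
There is $c=c(t,\delta)$ with the following property. Let $(\Gamma,Y)$ be an
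instance on $Q$ with $|Y|\le s$, and let $X_0\subseteq Q$ with $|X_0|\le k$. Then
there are disjoint sets $X,D\subseteq Q$ with
\[
 X_0\subseteq X,\qquad |X|\le c,\qquad w(D)\le\delta^2w(Q),
\]
and a safe signed graph $\Gamma_1$, obtained from $\Gamma-D$ by adding edges
inside $X\cup Y$, in which $X\cup Y$ is saturated.
\end{lemma}

\begin{proof}
Start with $X=X_0$, and proceed in rounds. In a round, put $n=|X|+s$, and consider
in turn each pair of distinct vertices $u,v\in X\cup Y$ and each parity $p$. There
are at most $n^2$ choices. Let $Q'$ be obtained from $Q\setminus X$ by removing
the interiors of the paths selected so far in this round. Apply
Lemma~\ref{lightpath} to $G[Q']$ and the neighborhoods of $u$ and $v$ in $Q'$,
with $\theta=\delta^2/(2n^2)$. In the first outcome, select a $u$--$v$ path of
parity $p$ through $Q'$ whose interior has weight at most $\theta\,w(Q)$. In the
second, record a set of at most $f(\lceil2/\theta\rceil)$ vertices of $Q'$ that
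meets all $u$--$v$ paths of parity $p$ through $Q'$.

Let $M$ be the union of the sets recorded in this round. If
$w(M)>\delta^2w(Q)/2$, forget the selected paths, add $M$ to $X$, and begin a new
round. This happens at most $2/\delta^2$ times, and each time $|M|$ is bounded in
terms of $n$ and $\delta$. So $|X|$ never exceeds some constant $c(t,\delta)$.

In the last round, let $D$ be the union of $M$ and the interiors of the selected
paths. Then $w(D)\le\delta^2w(Q)$. The selected paths have disjoint interiors.
Replace each of them by an edge, and delete the rest of $D$. The resulting signed
graph $\Gamma_1$ is safe by Fact~\ref{ops}. If there is a $u$--$v$ path of parity
$p$ through $Q\setminus(X\cup D)$, then no set was recorded for $u,v,p$. So a path
was selected for them, and $\Gamma_1$ has the required edge.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{step}
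Let $(\Gamma,Y)$ be a loose or tight instance on $Q$, and let $X_0\subseteq Q$
with $|X_0|\le k$. Suppose that every subset of $Q\setminus X_0$ is $\gamma$-good,
where $\gamma\ge0$. Then $(\Gamma,Y)$ has a solution of cost at most
\[
 \delta^2w(Q)+\gamma\,w(Q\setminus X_0).
\]
If the instance is loose, then all vertices of $X_0$ have free colors in this
solution.
\end{lemma}

\begin{proof}
Take $X$, $D$ and $\Gamma_1$ from Lemma~\ref{closure}, and delete $D$.

\medskip
\emph{Identifying vertices.}
In $\Gamma_1$, repeat the following contractions for as long as possible. Here $H$
denotes the current set of nonterminal vertices arising from $X$.
\begin{itemize}
\item Contract an even edge with both ends in $H$.
\item If the instance is tight, and $x\in H$ and $y\in Y$ are joined by an even
edge but by no odd edge, contract $x$ into $y$.
\end{itemize}
Let $\Gamma_2$ be the result. It is safe, and $H\cup Y$ is saturated in it. All
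edges inside $H$ are odd. In the tight case $Y$ is still complete, and any
adjacent $x\in H$ and $y\in Y$ are joined by an odd edge. From now on, adjacency
refers to $\Gamma_2$.

\medskip
\emph{Coloring $X$.}
Suppose first that the instance is loose. Apply Fact~\ref{split} to $\Gamma_2[H]$
with a new isolated vertex as $y$. Give one free color to the resulting set $I$,
and a second free color to $H\setminus I$.

Now suppose that the instance is tight. For each $y\in Y$, let $J_y$ be the graph
on $H\cup\{y\}$ formed by the odd edges, and let $I_y\subseteq H$ be given by
Fact~\ref{split}. If $v\in H$ lies in some $I_y$, choose one such $y$ and give $v$
the color $\phi(y)$. Otherwise give $v$ the free color.

In both cases we denote the coloring by $\phi$. We claim the following.
\begin{enumerate}[(1)]
\item No vertex of $H$ has the color of an adjacent terminal.
\item Let $u,v\in H$ be adjacent, and let $Z\subseteq Y$ be a set of common
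neighbors of $u$ and $v$. Then $|Z|\le s-2$. If $|Z|=s-2$ and $\phi(u)=\phi(v)$,
then $\Gamma_2[(H\cup Y)\setminus Z]$ contains an even $u$--$v$ path.
\end{enumerate}
Statement (1) is immediate from the construction. In the loose case, a
monochromatic edge inside $H$ lies on an odd cycle of $\Gamma_2[H]$, which gives
(2). Consider the tight case. If $Z=Y$, then the $t$ vertices of $Y\cup\{u,v\}$
are pairwise joined by odd edges, contrary to safety. Suppose that
$Z=Y\setminus\{y\}$. Neither $u$ nor $v$ lies in $I_z$ for any $z\in Z$. So each
of them has color $\phi(y)$ if it lies in $I_y$, and has the free color otherwise.
If $\phi(u)=\phi(v)$, then $I_y$ contains both or neither of $u,v$. Hence $uv$
lies on an odd cycle of $J_y$. This proves (2).

Give each vertex of $X$ the color of its image in $\Gamma_2$. A vertex of $X$ that
was contracted into $y$ is not adjacent to $y$ in $\Gamma$, because such an edge
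would be odd and would have prevented the contraction. Together with (1), this
shows that no vertex of $X$ has the color of a terminal adjacent to it in
$\Gamma$.

\medskip
\emph{Coloring the components.}
Let $C$ be a component of $Q\setminus(X\cup D)$, and let $N$ be its set of
neighbors in $H\cup Y$. We show that the instance $(\Gamma_2[C\cup N],N)$ has a
solution of cost at most $\gamma\,w(C)$. This will finish the proof: no edge
between $X$ and such a component is then monochromatic, and $|X|\le c$.

All subsets of $C$ are $\gamma$-good. So condition (ii) of Lemma~\ref{glue} holds
for every core of $C$ and every set of at most $s-2$ vertices of $N$ with distinct
colors. We only need to check (i) when we use that lemma.

Put $Z=N\cap Y$ and $U=N\cap H$. Since $C$ is connected, any two vertices of $N$
are joined by a path through $C$. By saturation they are adjacent. Thus no vertex
of $U$ has a color in $\phi(Z)$, by (1). As $H$ contains no even edge, all paths
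through $C$ between two vertices of $U$ are odd.

Fix a spanning tree $F$ of $G[C]$ with a labeling that agrees with its edges. If
$|U|\ge3$, then two vertices of $U$ have neighbors in $C$ with the same label, and
so are joined by an even path through $C$. Hence $|U|\le2$. If $|U|\le1$, then the
vertices of $N$ have distinct colors and $|N|\le s$. This leaves four cases.

\medskip
\emph{Case 1. $|U|\le1$ and $|N|\le s-2$.}
The instance is loose, and $C$ is $\gamma$-good.

\medskip
\emph{Case 2. $|U|\le1$ and $|N|=s-1$.}
If $N$ is complete, then the instance is tight and we are done. Otherwise some two
vertices $a,a'\in N$ are not joined by edges of both parities. By saturation, all
$a$--$a'$ paths through $C$ have the same parity. By Lemma~\ref{parity}, $C$ has a
core $B$ such that all neighbors of $a$ in $C$ lie in $B_0$. Apply
Lemma~\ref{glue} with $N\setminus\{a\}$ in place of $Z$, with $\beta_0$ the color
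missing from $N$, and with $\beta_1=\phi(a)$.

This argument applies to any instance on $C$ whose terminals form a saturated set
of $s-1$ vertices with distinct colors.

\medskip
\emph{Case 3. $|U|\le1$ and $|N|=s$.}
Then $(\Gamma,Y)$ is tight and $N=Y\cup\{u\}$ for some $u\in H$. The vertex $u$
has an odd edge to every vertex of $Y$. Suppose that it also has an even edge to
every vertex of $Y$, so that $N$ is complete. Give each vertex of $N$ the label of
one of its neighbors in $F$. Then $F$ and the $s$ vertices of $N$ form an odd
$K_t$-model, a contradiction.

So for some $y\in Y$, all $u$--$y$ paths through $C$ are odd. By
Lemma~\ref{parity}, $C$ has a core $B$ with the neighbors of $u$ in $B_0$ and the
neighbors of $y$ in $B_1$. Apply Lemma~\ref{glue} with $Y\setminus\{y\}$ in place
of $Z$, and with $\beta_0=\phi(y)$ and $\beta_1=\phi(u)$.

\medskip
\emph{Case 4. $U=\{u,v\}$.}
By (2), $|Z|\le s-2$. By Lemma~\ref{parity}, $C$ has a core $B$ with the neighbors
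of $u$ in $B_0$ and the neighbors of $v$ in $B_1$. If $\phi(u)\ne\phi(v)$, apply
Lemma~\ref{glue} with $\beta_0=\phi(v)$ and $\beta_1=\phi(u)$. If
$\phi(u)=\phi(v)$ and $|Z|\le s-3$, apply it with two colors missing from $N$.

Finally, suppose that $\phi(u)=\phi(v)$ and $|Z|=s-2$. By (2), $\Gamma_2$ has an
even $u$--$v$ path avoiding $Z\cup C$. Replace this path by an edge, contract the
edge to a vertex $u^*$ of color $\phi(u)$, and delete everything outside
$C\cup Z\cup\{u^*\}$. We obtain a safe signed graph in which $Z\cup\{u^*\}$ is a
saturated set of $s-1$ vertices with distinct colors. The argument of Case 2 gives
a solution on $C$ of cost at most $\gamma\,w(C)$. It is also a solution of
$(\Gamma_2[C\cup N],N)$.

The contraction in Case 4 is only used to find the solution on $C$. So the same
path may serve several components.
\end{proof}

\section{Dealing with a core in a tight instance}\label{sec:core}

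A tight instance has only one free color. The next lemma finds a second color for
each piece of a core.

\begin{lemma}\label{cut}
Let $(\Gamma,Y)$ be a tight instance on a connected set $Q$, and let $B$ be an
inclusion-maximal core of $Q$. Then there are $D_0,M\subseteq B$, with
$w(D_0)\le\delta\,w(Q)$ and $|M|\le k$, that have the following property. For
every component $C$ of $Q\setminus(D_0\cup M)$ that meets $B$, there are $y\in Y$
and $i\in\mathbb Z_2$ such that all neighbors of $y$ in $C$ lie in $B_i$.
\end{lemma}

\begin{proof}
Let $K$ be a component of $Q\setminus B$, and let $b$ be its neighbor in $B$. Then
$b$ lies on an odd cycle of $G[K\cup\{b\}]$. Otherwise the block of this graph
containing $b$ would be bipartite by Fact~\ref{block}, and adding it to $B$ would
give a larger core. Delete $b$ from the odd cycle, and extend the remaining path
to a spanning tree $F_K$ of $G[K]$. Fix a labeling of $K$ that agrees with the
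edges of $F_K$. Then $b$ has neighbors of both labels in $K$. Doing this for every
$K$ labels all of $Q\setminus B$.

For $y\in Y$ and $i\in\mathbb Z_2$, put
\[
 S_{y,i}=\{b\in B_i: b\text{ is adjacent to }y\}\ \cup\
 \{b\in B: y\text{ has a neighbor in }Q_b\setminus\{b\}\}.
\]
Call a connected set $R\subseteq B$ \emph{rich} if it meets all these $2(s-1)$
sets. We claim that there are at most $2^{s-1}$ disjoint rich sets.

For a rich set $R$, put $\widehat R=\bigcup_{b\in R}Q_b$, and define
$\pi_R:Y\to\mathbb Z_2$ as follows. If $y$ has a neighbor in
$\widehat R\setminus R$, let $\pi_R(y)$ be the label of one such neighbor.
Otherwise $y$ has neighbors in both $R\cap B_0$ and $R\cap B_1$, and we put
$\pi_R(y)=0$. There are two labelings of $R$ that agree with the edges of $G[R]$.
For each of them:
\begin{itemize}
\item $G[\widehat R]$ has a spanning tree whose edges agree, because each $F_K$
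can be attached to its vertex $b$ through a neighbor of the opposite label;
\item every $y\in Y$ has a neighbor in $\widehat R$ with label $\pi_R(y)$.
\end{itemize}

If the claim fails, there are disjoint rich sets $R,R'$ with $\pi_R=\pi_{R'}$.
Label $R\cap B_i$ by $i$ and $R'\cap B_i$ by $i+1$, and take the two spanning
trees just described. Take a shortest path in $G[B]$ from $R$ to $R'$. Add its
interior to the first tree, labeling its vertices in $B_i$ by $i$. The last edge
of the path joins the two trees, and its ends have the same label. Label each
$y\in Y$ by $\pi_R(y)$. Then $y$ is joined to each of the two trees by an odd edge
whose ends have the same label. Since $Y$ is complete, the two trees and the $s-1$
terminals form an odd $K_t$-model. This contradiction proves the claim.

Apply Lemma~\ref{lighttree} to $G[B]$ and the sets $S_{y,i}$, with
$\theta=\delta/2^{s-1}$. Whenever it gives a light rich set, remove that set and
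apply the lemma to what remains. By the claim, we reach the second outcome after
removing at most $2^{s-1}$ sets. Let $D_0$ be their union, and let $M$ be the
final hitting set. Then $w(D_0)\le\delta\,w(Q)$ and $|M|\le4s^2/\theta\le k$.

Let $C$ be a component of $Q\setminus(D_0\cup M)$ that meets $B$. Then $C\cap B$
is connected and $C=\bigcup_{b\in C\cap B}Q_b$. The set $C\cap B$ is not rich, so
it avoids some $S_{y,j}$. Hence all neighbors of $y$ in $C$ lie in $B_{j+1}$.
\end{proof}

\section{Finale}

\begin{lemma}\label{good}
Every set $Q\subseteq V(G)$ of height at most $d$ is $3d\delta$-good.
\end{lemma}

\begin{proof}
We use induction on $d$, and for fixed $d$, induction on $|Q|$. The empty set is
$0$-good, so assume that $Q\ne\emptyset$ and $d\ge1$. Components can be solved
separately, so assume that $Q$ is connected. Put $\gamma=(3d-2)\delta$. By
Lemma~\ref{step}, the induction hypothesis for $d-1$, and the inequality
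$\delta^2\le\delta$, we have the following.
\begin{quote}
$(*)$ Let $X_0\subseteq Q'\subseteq V(G)$, where $|X_0|\le k$ and
$Q'\setminus X_0$ has height at most $d-1$. Then every loose or tight instance on
$Q'$ has a solution of cost at most $\gamma\,w(Q')$. In the loose case, it gives
free colors to all vertices of $X_0$.
\end{quote}

Let $(\Gamma,Y)$ be a loose or tight instance on $Q$, and let $r\in Q$.

\medskip
\emph{Case 1. $Q$ satisfies (H1), with a set $A$.}
Apply $(*)$ with $X_0=A\cup\{r\}$.

\medskip
\emph{Case 2. $Q$ satisfies (H2), with a core $B$.}
Enlarging $B$ does not increase the height of $Q\setminus B$, so we may assume
that $B$ is an inclusion-maximal core. For every $b\in B$, the set
$Q_b\setminus\{b\}$ has height at most $d-1$.

\medskip
\emph{Case 2.1. The instance is loose.}
Apply $(*)$ to each $Q_b$, with $X_0=\{b,r\}\cap Q_b$. Combine the solutions by
Lemma~\ref{glue}, with $Z=Y$ and with two free colors as $\beta_0,\beta_1$. The
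cost is at most $\gamma\,w(Q)$, and $r$ has a free color.

\medskip
\emph{Case 2.2. The instance is tight.}
Take $D_0$ and $M$ from Lemma~\ref{cut}.

Suppose first that $w(M)>\delta\,w(Q)$. Then $M\neq\emptyset$, so every subset of
$Q\setminus M$ is $3d\delta$-good by the induction on $|Q|$. Lemma~\ref{step},
with $X_0=M$, gives a solution of cost at most
\[
 \delta^2w(Q)+3d\delta\bigl(w(Q)-w(M)\bigr)\le3d\delta\,w(Q).
\]

Now suppose that $w(M)\le\delta\,w(Q)$. Delete $D_0\cup M$, at a cost of at most
$2\delta\,w(Q)$. It suffices to solve $(\Gamma[C\cup Y],Y)$ at a cost of at most
$\gamma\,w(C)$ for each component $C$ of $Q\setminus(D_0\cup M)$. If $C$ avoids
$B$, then $C$ has height at most $d-1$, and the induction hypothesis applies.

Otherwise $C\cap B$ is a core of $C$. By Lemma~\ref{cut}, some terminal $y$ has
all its neighbors in $C$ inside one side $B_i$. Put $Z=Y\setminus\{y\}$. For each
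$b\in C\cap B$ we have $C_b=Q_b$, and the instance $(\Gamma[Z\cup Q_b],Z)$ is
loose. Solve it by $(*)$ with $X_0=\{b\}$. Combine these solutions by
Lemma~\ref{glue}, taking $\beta_i$ to be the color missing from $Y$ and
$\beta_{i+1}=\phi(y)$. The cost is at most $\gamma\,w(C)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We may assume that $t\ge3$ and $\eps\le1$. Let $d$ be given by Lemma~\ref{height}
for $\eps/2$. Put $\delta=\eps/(6d)$, and let $c=c(t,\delta)$ be given by
Lemma~\ref{closure}. These numbers depend only on $t$ and $\eps$.

Let $G$ be a graph with no odd $K_t$-minor, and let $w$ be a weight function on
$G$. By Lemma~\ref{height}, we can delete a set of weight at most
$\frac\eps2w(V(G))$ so that the remaining set $Q$ has height at most $d$. The pair
$(G[Q],\emptyset)$ is a loose instance. By Lemma~\ref{good}, it has a solution of
cost at most $3d\delta\,w(Q)\le\frac\eps2w(V(G))$. Let $D$ be the union of the two
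deleted sets. Then $w(D)\le\eps\,w(V(G))$, and $G-D$ is $(t-1)$-colorable with
clustering $c$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{CGHPSSW} V. Chekan, C. Geniet, M. Hatzel, M. Pilipczuk, M. Soko\l owski,
M. T. Seweryn and M. Witkowski, Half-integral Erd\H os--P\'osa property for
non-null $S$--$T$ paths, arXiv:2408.16344.

\bibitem{DHK} E. D. Demaine, M. Hajiaghayi and K. Kawarabayashi, Decomposition,
approximation, and coloring of odd-minor-free graphs, \emph{Proc. SODA 2010},
329--344.

\bibitem{DDOSRSV} M. DeVos, G. Ding, B. Oporowski, D. P. Sanders, B. Reed,
P. Seymour and D. Vertigan, Excluding any graph as a minor allows a low tree-width
2-coloring, \emph{J. Combin. Theory Ser. B} {\bf 91} (2004), 25--41.

\bibitem{DEMW} V. Dujmovi\'c, L. Esperet, P. Morin and D. R. Wood, Proof of the
clustered Hadwiger conjecture, \emph{Proc. FOCS 2023}, 1921--1930;
arXiv:2306.06224.

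\bibitem{DS} Z. Dvo\v r\'ak and J.-S. Sereni, On fractional fragility rates of
graph classes, \emph{Electron. J. Combin.} {\bf 27}(4) (2020), P4.9.

\bibitem{EKKOS} K. Edwards, D. Y. Kang, J. Kim, S. Oum and P. Seymour, A relative
of Hadwiger's conjecture, \emph{SIAM J. Discrete Math.} {\bf 29} (2015),
2385--2388.

\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the
odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B}
{\bf 99} (2009), 20--29.

\bibitem{Had} H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe,
\emph{Vierteljahrsschr. Naturforsch. Ges. Z\"urich} {\bf 88} (1943), 133--142.

\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, 1995.

\bibitem{KO} D. Y. Kang and S. Oum, Improper coloring of graphs with no odd clique
minor, arXiv:1612.05372.

\bibitem{Kaw08} K. Kawarabayashi, A weakening of the odd Hadwiger's conjecture,
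\emph{Combin. Probab. Comput.} {\bf 17} (2008), 815--821.

\bibitem{Kaw15} K. Kawarabayashi, The odd Hadwiger's conjecture is ``almost''
decidable, arXiv:1508.04053.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of
the odd Hadwiger conjecture, arXiv:2512.20392.

\bibitem{LW} C.-H. Liu and D. R. Wood, Clustered coloring of graphs excluding a
subgraph and a minor, arXiv:1905.09495.

\bibitem{Nor} S. Norin, preprint, 2026, arXiv:2612.26943.

\bibitem{NSSW} S. Norin, A. Scott, P. Seymour and D. R. Wood, Clustered colouring
in minor-closed classes, \emph{Combinatorica} {\bf 39} (2019), 1387--1412.

\bibitem{NSW} S. Norin, A. Scott and D. R. Wood, Clustered colouring of graph
classes with bounded treedepth or pathwidth, \emph{Combin. Probab. Comput.}
{\bf 32} (2023), 122--133.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint,
September 2026, \texttt{github.com/openai/math}.

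\bibitem{Ste} R. Steiner, Improved bound for improper colorings of graphs with no
odd clique minor, arXiv:2203.02766.

\bibitem{Wood} D. R. Wood, Hadwiger's conjecture and chordal partitions,
arXiv:2612.31855.

\end{thebibliography}
\end{document}
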